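\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bA}{\mathbb A}

\begin{document}

\title[Weighted blow-ups computing minimal log discrepancies]{Bounds for the number of weighted blow-ups computing minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii conjectured that the minimal log discrepancy of an $\mathbb R$-ideal on a smooth $N$-fold is computed by a divisor obtained by at most $N-1$ weighted blow-ups. We prove that, in characteristic zero, $O(N\log N/\log\log N)$ weighted blow-ups suffice for all ideals and all exponents. A determinantal example shows that about $\sqrt{2N}$ can be necessary.
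\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth variety of dimension $N$ over an algebraically closed field $k$, let $0\in X$ be a closed point, and let $\fa=\prod_j\fa_j^{e_j}$ be an $\mathbb R$-ideal. How complicated must a divisor computing $\mld(0;X,\fa)$ be? Musta\c t\u a and Nakamura \cite{MN} conjectured that its discrepancy can be bounded in terms of $N$ and the exponents $e_j$. The dependence on the exponents is unavoidable, even on surfaces. Ishii proposed that it disappears if one counts weighted blow-ups instead.

\begin{conj}[\cite{Ish2}]\label{conj}
For $N\geq3$, the number $\mld(0;X,\fa)$ is computed by a prime divisor obtained by at most $N-1$ weighted blow-ups.
\end{conj}

On surfaces one weighted blow-up suffices. This is due to Kawakita \cite{Ka} in characteristic zero and to Ishii \cite{Ish1} in positive characteristic. On threefolds one is not enough, and Ishii \cite{Ish2} showed that two suffice when $\fa$ satisfies a generality condition. We have found no bound in the literature for $N\geq4$.

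We show that the number of weighted blow-ups is bounded by an almost linear function of the dimension alone.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be a smooth variety of dimension $N\geq3$ over an algebraically closed field of characteristic zero, $0\in X$ a closed point and $\fa$ an $\mathbb R$-ideal. Put
$$b(N)=C\,\frac{N\log N}{\log\log N}.$$
\begin{itemize}
\item[{\rm(1)}] If $\mld(0;X,\fa)\geq0$, then every prime divisor $E$ with center $0$ and $a(E;X,\fa)\leq N$ is obtained by at most $b(N)$ weighted blow-ups. In particular this holds for every divisor computing $\mld(0;X,\fa)$.
\item[{\rm(2)}] If $\mld(0;X,\fa)=-\infty$, then some divisor computing it is obtained by at most $b(N)$ weighted blow-ups.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{main} establishes, in characteristic zero, the boundedness predicted by Conjecture \ref{conj}. It falls short of the conjectured value $N-1$ by a factor of order $\log N/\log\log N$. We do not prove that value.
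\end{rem}

The following example, proved in Section 5, shows that no bound can grow more slowly than $\sqrt N$.

\begin{exa}\label{example}
Write $N=n(n+1)/2+r$ with $n\geq2$ and $r\geq0$. Take as coordinates on $\bA^N$ the entries of a symmetric $n\times n$ matrix and further variables $y_1,\dots,y_r$. Let $I_j$ be the ideal of $j\times j$ minors. Put $m_j=j(j+1)/2$ and $a=r+\sum_{j=1}^n m_j$, and let $m$ be a common multiple of the $m_j$. In characteristic zero,
$$\fa=\Big(\sum_{j=1}^n I_j^{m/m_j}+(y_1^m,\dots,y_r^m)\Big)^{a/m}$$
has $\mld(0;\bA^N,\fa)=0$, and every divisor computing it needs $n$ weighted blow-ups. For each $N\geq3$ one can take $n>\sqrt{2N}-2$.
\end{exa}

The proof of Theorem \ref{main} uses a Puiseux expansion of the divisor. Following the expansion term by term costs at most $N$ weighted blow-ups, plus one for each characteristic exponent. In Section 3 we show that the ramification indices of all but $O(N)$ of these exponents have product at most $N^{5N}$. To do so, we count the common zeros of general elements of a valuation ideal in two ways. Both counts use an inequality for linear projections. It is proved by Viehweg's fiber product trick \cite{Vi}, and is a valuative analogue of Berndtsson's theorem on fiberwise Bergman kernels \cite{Bn}. Restrictions of a valuation to a flag of polynomial subrings also appear in work of Pham, as described in \cite[\S1.2]{Ba}.

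In Section 4 we pass many characteristic exponents at once. Over a stretch with little ramification, many coordinates vanish to high order. Adding an interpolation polynomial to one of them produces a regular parameter that detects several exponents.

\medskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item From now on $\operatorname{char}k=0$ and $N\geq3$. Logarithms are to base $2$.
\item A divisorial valuation is a valuation $w=q\ord_G$ with $q>0$. Its log discrepancy is $A(w)=q(k_G+1)$.
\item For a power series $\gamma$ in $s$, we write $\gamma_{<t}$ and $\gamma_{\leq t}$ for the sums of its terms of exponent $<t$ and $\leq t$.
\item Analytic spaces are taken in the sense of Berkovich \cite{Bk}. Valuations are additive, and the disc of \emph{depth} $t$ around $a$ is $\{\val(x-a)\geq t\}$.
\end{enumerate}

\section{Preliminaries}

For a prime divisor $E$ over $X$, put $a(E;X,\fa)=A(\ord_E)-\sum_j e_j\ord_E\fa_j$. The infimum over all $E$ with center $0$ is $\mld(0;X,\fa)$. It lies in $[0,N]$ or equals $-\infty$. A divisor with center $0$ \emph{computes} it if it attains the infimum in the first case, and if $a(E;X,\fa)<0$ in the second.

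As in \cite[Definition 3.1]{Ish2}, weighted blow-ups are taken only at smooth points. These need not be closed, and the residue field is first extended to its algebraic closure.

\begin{defn}
Let $R\supseteq k$ be a complete regular local ring with algebraically closed residue field. A \emph{weighted blow-up} of $R$ is $\operatorname{Proj}\bigoplus_n\mathcal I_n$, where $\mathcal I_n$ is generated by the monomials of weight $\geq n$ in a regular system of parameters. The weights are positive integers with greatest common divisor $1$. A \emph{transform} of $R$ is the completed strict henselization of a weighted blow-up at a regular point lying on its exceptional divisor.

We say that $E$ is \emph{obtained by $m$ weighted blow-ups} if a chain of $m$ transforms leads from $\widehat{\mathcal O}_{X,0}$ to a discrete valuation ring whose valuation restricts to a multiple of $\ord_E$.
\end{defn}

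\begin{lem}\label{criterion}
Let $F$ be algebraically closed, $R=F[[u_0,\dots,u_c]]$ and $B=F[U_1,\dots,U_c][[\epsilon]]$. Let $\fp\ni\epsilon$ be a prime of $B$. Let $R\to B$ be given by $u_i=\epsilon^{w_i}\varphi_i$, with $w_i>0$ and $\varphi_i\in B$. Suppose that
\begin{itemize}
\item[{\rm(a)}] $du_0\wedge\dots\wedge du_c$ equals $\epsilon^{\sum w_i}\,\frac{d\epsilon}{\epsilon}\wedge dU_1\wedge\dots\wedge dU_c$ up to a unit at $\fp$;
\item[{\rm(b)}] $\gcd\{w_i\mid\varphi_i\notin\fp\}=1$.
\end{itemize}
Then the completed strict henselization of $B_\fp$ is a transform of $R$.
\end{lem}

\begin{proof}
We may assume $\varphi_0\notin\fp$. \'Etale locally we may absorb a root of $\varphi_0$ into $\epsilon$, so that $\varphi_0=1$. By (a), the functions $\epsilon,\varphi_1,\dots,\varphi_c$ are then \'etale coordinates at $\fp$. They are the coordinates on the standard $\mu_{w_0}$-cover of the $u_0$-chart of the weighted blow-up. By (b), $\mu_{w_0}$ acts freely at the point in question.
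\end{proof}

\subsection*{The expansion of a divisor}
Until the end of Section 4, fix $E$ as in Theorem \ref{main} (1), and put $v=\ord_E$. Let $M$ be a positive integer divisible by all nonzero $v(\fa_j)$ and by all positive integers up to $A(v)^2$. Put
$$\fb=\{f\mid v(f)\geq M\},\qquad\lambda=A(v)-N.$$
Then $0\leq\lambda\leq v(\fa)$. Since $\fa_j^{M/v(\fa_j)}\subseteq\fb$ whenever $v(\fa_j)>0$, every divisorial valuation $w$ with center $0$ satisfies
\begin{equation}\label{lc}
\lambda\,w(\fb)/M\leq w(\fa)\leq A(w).
\end{equation}
This is all that we use about $\fa$. As $\fb$ is cosupported at $0$, we may take local coordinates and assume $X=\bA^N$.

Let $\mathcal O$ be the completed strict henselization of the valuation ring of $v$. Order the coordinates so that $\delta_1=v(x_1)$ is minimal. Choose a uniformizer $s$ with $x_1=s^{\delta_1}$, and put $F_1=k$.

Suppose that $d<N$ and that $x_1,\dots,x_d\in F_d[s]$, where $F_d\subset\mathcal O$ is an algebraically closed field of transcendence degree $d-1$. Put
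$$\delta_{d+1}=\min_{i>d}\ \sup_{a\in F_d[s]}v(x_i-a).$$
This is finite because the residue field of $v$ has transcendence degree $N-1$. Replace $x_{d+1}$ by a general $k$-linear combination of $x_{d+1},\dots,x_N$. Then
$$x_{d+1}=P_{d+1}(s)+\theta_{d+1}s^{\delta_{d+1}},$$
where $P_{d+1}\in F_d[s]$ has degree $<\delta_{d+1}$ and the residue of $\theta_{d+1}$ is transcendental over $F_d$. Let $F_{d+1}$ be the algebraic closure of $F_d(\theta_{d+1})$ in $\mathcal O$.

We obtain integers $\delta_1\leq\dots\leq\delta_N$ and expansions $x_i=\gamma_i(s)\in F_N[s]$. Let $S$ be the set of exponents occurring in the $\gamma_i$. By construction:
\begin{itemize}
\item[(E1)] for $t<\delta_{d+1}$, the coefficient of $s^t$ in each $\gamma_i$ lies in $F_d$;
\item[(E2)] every element of $S\cap(\delta_d,\delta_{d+1})$ occurs in $P_{d+1}$.
\end{itemize}
Put $B_d=\delta_1+\dots+\delta_d$, and $g(t)=\gcd(S\cap[0,t])$ for $t\geq\delta_1$.

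\begin{defn}
An element $t\in S\setminus\{\delta_1,\dots,\delta_N\}$ is a \emph{characteristic exponent} if $g(t)<g(t-1)$. Its \emph{index} is $g(t-1)/g(t)$. The characteristic exponents and the $\delta_d$ are the \emph{critical exponents}.
\end{defn}

For a critical exponent $t$, let $d=d(t)$ be the largest integer with $\delta_d\leq t$. Consider the power series ring
$$R_t=F_d[[s^{g(t)},z_{d+1},\dots,z_N]].$$
It is an $\widehat{\mathcal O}_{X,0}$-algebra via $x_i=\gamma_i$ for $i\leq d$ and $x_i=(\gamma_i)_{\leq t}+s^tz_i$ for $i>d$. Setting $x=\gamma$ gives a local map $R_t\to F_N[[s]]$, and we also write $v$ for the induced order function. Whenever we apply Lemma \ref{criterion}, the prime $\fp$ is the center of $v$. We list weights as orders in $s$, to be divided by the order of $\epsilon$.

\begin{lem}\label{single}
The ring $R_{\delta_1}$ is a transform of $\widehat{\mathcal O}_{X,0}$. If $t<t'$ are consecutive critical exponents, then $R_{t'}$ is a transform of $R_t$. Finally, $R_{\delta_N}=F_N[[s]]$.
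\end{lem}

\begin{proof}
For the first statement use the ordinary blow-up. For the second, take $\epsilon=s^{g(t')}$ and $U_i=(x_i-(\gamma_i)_{<t'})/s^{t'}$ for $i>d(t)$. Apply Lemma \ref{criterion} to the parameters $s^{g(t)}$ and $s^{t'-t}U_i$ of $R_t$. Condition (b) holds because some $U_i$ is a unit at the center and $\gcd(g(t),t'-t)=g(t')$. The $U_i$ with $\delta_i=t'$ are the $\theta_i$, and by (E1) the residues of the other $U_i$ lie in $F_{d(t')}$. So the transform is $R_{t'}$. The last statement holds because $v$ has value group $\mathbb Z$.
\end{proof}

\section{Characteristic exponents}

Fix generators $b_1,\dots,b_l\in k[x]$ of $\fb$ that include $x_1^M,\dots,x_N^M$. For a point $P$ of $\bA^N$ over a valued extension of the trivially valued field $k$, put
$$u(P)=\frac1M\min_j\val b_j(P).$$
If $u(P)>0$, all coordinates of $P$ have positive valuation. Also $u(\gamma)\geq1$.

\begin{lem}\label{projection}
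Let $\pi\colon\bA^N\to\bA^d$ be a surjective $k$-linear map and $P$ a point with integral coordinates. Suppose that $\pi(P)$ induces a divisorial valuation $w$ centered at the origin of $\bA^d$. Then
$$(B_d-N-1)\,u(P)\leq A(w).$$
\end{lem}

\begin{proof}
The restriction of $v$ to $k(\bA^d)$ is divisorial. Let $a$ be its log discrepancy. It is the order in $s$ of the pull-back of the volume form of $\bA^d$, written in the basis $ds/s,d\theta_2,\dots,d\theta_N$ of logarithmic forms. By (E1), the coefficient of the $j$-th basis element in each $dx_i$ has order at least $\delta_j$. Hence $B_d\leq a\leq A(v)$. We may assume $a>N+1$.

Put $n=A(v)$. Let $Y$ be the $n$-th fiber power of $\bA^N$ over $\bA^d$, and let $\fc$ be the product of the $n$ pull-backs of $\fb$. Consider the multiplier ideal $J=\mathcal J(Y,\fc^{\lambda/M})$ and its restriction $I\subseteq k[x]$ to the diagonal.

We first bound $v(I)$ from below. Realize $v$ and its restriction as divisors on smooth models. After an \'etale localization on the source and a cyclic cover of the target, we get a smooth morphism $Z\to T$ over $\pi$, with $v$ given by the divisor of a coordinate $\sigma$ pulled back from $T$. On the $n$-th fiber power of $Z$ over $T$, take the component of $\{\sigma=0\}$ meeting the diagonal. It induces a valuation over $Y$ with log discrepancy $a+n(A(v)-a)$ and with value at least $nM$ on $\fc$. So every element of $J$ is divisible along this component by $\sigma^{m}$, where
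$$m=n\lambda-a-n(A(v)-a)=(n-1)a-nN.$$
Restricting to the diagonal gives $v(I)\geq m$. Now $0<n(a-N-1)\leq m\leq n^2$, so $m$ divides $M$ and
\begin{equation}\label{contain}
I^{M/m}\subseteq\fb.
\end{equation}

Next we bound $\val I(P)$ from above. Write $w=q\ord_D$, with $D=\{\tau=0\}$ on a smooth model $T'$ of $\bA^d$, and put $a_0=A(\ord_D)$. Let $X'$ and $Y'$ be the base changes of $\bA^N$ and $Y$ to $T'$. We work over the local ring of $T'$ at the generic point of $D$.

Let $G$ be a divisorial valuation over $Y'$ with $G(\tau)>0$, and let $G_1,\dots,G_n$ be its restrictions to the factors $X'$. For each of these valuations, the logarithmic forms of $(T',D)$ are a direct summand of its module of logarithmic forms. In the quotient, the relative volume form of $X'$ has order $A_{X'}(G_i)-G(\tau)$. The relative volume form of $Y'$ is the wedge product of those of the factors, and logarithmic forms pull back to logarithmic forms. Therefore
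$$A_{Y'}(G)-G(\tau)\geq\sum_i\big(A_{X'}(G_i)-G(\tau)\big)=\sum_iA_X(G_i)-na_0G(\tau).$$
By \eqref{lc}, this gives $G(\tau^{na_0})+A_{Y'}(G)>\lambda G(\fc)/M$. The same inequality is clear when $G(\tau)=0$, since then $G(\fc)=0$. Thus $\tau^{na_0}\in\mathcal J(Y',\fc^{\lambda/M})$.

For a morphism of smooth varieties, the multiplier ideal of a nonzero pulled-back ideal is contained in the pull-back of the multiplier ideal \cite[Example 9.5.8]{La}. Hence $\tau^{na_0}\in J\mathcal O_{Y'}$. Evaluating at $(P,\dots,P)$ gives $\val I(P)\leq nA(w)$. By \eqref{contain},
$$u(P)\leq\frac{nA(w)}{m}\leq\frac{A(w)}{a-N-1}.\qedhere$$
\end{proof}

\begin{lem}\label{schwarz}
Let $K\subseteq K'$ be complete algebraically closed non-archimedean fields. Let $\theta\in K'$ have valuation $0$ and residue transcendental over the residue field of $K$. Let $Y$ be a smooth affinoid curve over $K$, and $f\colon Y\to\{\val\geq\sigma\}$ a finite map of degree $D$ onto a disc. Let $h\in\mathcal O(Y)$ satisfy $\val h\geq-\tau$, where $\tau>0$. If $n$ points of $Y(K')$ satisfy $h=\theta$ and $\val f\geq\sigma+\rho$, where $\rho>0$, then $n\rho\leq D\tau$.
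\end{lem}

\begin{proof}
Let $\Phi$ be the norm of $\theta-h$ under $f$. It is an analytic function on the disc with $\val\Phi\geq-D\tau$. It has at least $n$ zeros, counted with multiplicity, in $\{\val\geq\sigma+\rho\}$. Dividing out these zeros shows that $\val\Phi(0)\geq n\rho-D\tau$. But $\Phi(0)$ is a product of factors $\theta-a$ with $a\in K$, each of valuation at most $0$.
\end{proof}

\begin{prop}\label{count}
Let $1\leq e<N$ and $c=N-e$. From the characteristic exponents greater than $\delta_e$ one can discard a final segment of at most $c+\log N+5$ terms so that the product of the indices of the others is at most $N^{5c}$.
\end{prop}

\begin{proof}
Put $\delta=\delta_e$. There are at most $\log g(\delta)\leq\log\delta$ such exponents. So we may assume
\begin{equation}\label{large}
\delta\geq32N\cdot2^c.
\end{equation}
For $e<d\leq N$ put $\tau_d=(N+3)2^{N-d}$. Let $\nu_d$ be the product of the indices of the characteristic exponents in $(\delta_{d-1},\delta_d-\tau_d]$.

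Suppose some characteristic exponent greater than $\delta$ lies in an interval $(\delta_d-\tau_d,\delta_d)$, and let $t$ be the first one. The next element $t^+$ of $S$ satisfies $g(t^+)\leq t^+-t<\tau_d$. Hence at most $2+\log\tau_d\leq c+\log N+5$ characteristic exponents are $\geq t$, and we discard them. It remains to prove $\prod_d\nu_d\leq N^{5c}$.

\medskip
\noindent\emph{Step 1: the sets to be counted.}
Let $K_d$ be the completed algebraic closure of $F_d((s))$, chosen so that $K_{d-1}\subset K_d$. Let $H_d\subseteq\bA^N_{K_d}$ be the affine subspace $\{x_i=\gamma_i\text{ for }i\leq d\}$.

We apply Lemma \ref{projection} in the following situation. The map $\pi$ consists of $x_1,\dots,x_d$ and $p$ further linear forms. The point $P$ lies on $H_d$, and these forms send it to the Gauss point of a polydisc with center in $(sF_d[s])^p$ and rational depths $t_1,\dots,t_p>0$. The Jacobian of the resulting parametrization of $\pi(P)$ is triangular, so $A(w)=B_d+\sum t_i$. Thus
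\begin{equation}\label{gauss}
(B_{d+p}-N-1)\,u(P)\leq B_d+t_1+\dots+t_p.
\end{equation}

Choose $f_N,f_{N-1},\dots,f_{e+1}$, in this order, to be general $k$-linear combinations of the $b_j$. Each is subject to finitely many nonempty Zariski open conditions over extensions of $k$, stated where they are used. These can be met because $k$ is infinite. The $b_j$ have no common zero on any $H_d$. So by Bertini's theorem the successive zero schemes of the $f_i$ on each $H_d$ are smooth of the expected dimension.

Put $a_i=(\gamma_i)_{<\delta}$, $\eta_N=0$, and $\eta_d=(2^{N-d}-1)/B_{d+1}$ for $e\leq d<N$. Then
\begin{equation}\label{eta}
\eta_{d-1}-\eta_d\geq\frac{2^{N-d}}{B_d},\qquad\eta_d\leq\frac1{32N}.
\end{equation}
For $e\leq d\leq N$, let $Z_d$ be the finite set of points $P\in H_d(K_d)$ such that
$$f_{d+1}(P)=\dots=f_N(P)=0,\quad u(P)\geq1-\eta_d,\quad\val(x_i(P)-a_i)>\delta/2\ \ (i>e).$$
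Then $Z_N=\{\gamma\}$.

\medskip
\noindent\emph{Step 2: the lower bound.} We claim that for $e<d\leq N$,
\begin{equation}\label{lower}
|Z_{d-1}|\geq\nu_d\,\frac{M}{(N+3)B_d}\,|Z_d|.
\end{equation}
Let $\Gamma\subseteq H_{d-1}$ be the smooth curve $f_{d+1}=\dots=f_N=0$. The map $(b_1,\dots,b_l)$ is finite. So the locus $u\geq1-\eta_{d-1}$ in $\Gamma^{\rm an}$ is an affinoid, finite over a polydisc. Let $Y$ be the union of its connected components that meet the image of $Z_d$.

After scaling, a general linear combination of the $b_j$ is a finite function on the reduction of $Y$. A map of affinoids is finite if and only if its reduction is \cite[\S6.3.5]{BGR}. So $f_d$ is a finite map from $Y$ to the disc of depth $M(1-\eta_{d-1})$ around $0$. Let $D$ be its degree. Then $f_d$ has $D$ distinct zeros on $Y$.

No point of $Y$ is sent by $x_d$ to the Gauss point of depth $\delta_d-\tau_d$ around $P_d(s)$. Indeed, \eqref{gauss} would give
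$$B_d-\tau_d\geq(B_d-N-1)(1-\eta_{d-1})\geq B_d-N-2^{N-d+1},$$
which is false. Likewise, for $i>e$, no point of $Y$ is sent by $x_i$ to the Gauss point of depth $\delta/2$ around $a_i$. At such a point, \eqref{gauss} and \eqref{large} would give
$$u\leq\frac{B_e+\delta/2}{B_e+\delta-N-1}\leq1-\frac1{4N},$$
contrary to \eqref{eta}. A connected subset of the Berkovich line that meets an open disc and avoids its boundary point lies in that disc. Hence on all of $Y$,
\begin{equation}\label{confine}
\val(x_d-P_d(s))>\delta_d-\tau_d,\qquad\val(x_i-a_i)>\delta/2\quad(i>e).
\end{equation}
In particular the $D$ zeros of $f_d$ belong to $Z_{d-1}$.

Apply Lemma \ref{schwarz} with $h=(x_d-P_d(s))/s^{\delta_d}$ and $\theta=\theta_d$. By \eqref{eta},
$$D\geq|Z_d|\,\frac{M2^{N-d}}{B_d\tau_d}=\frac{M}{(N+3)B_d}\,|Z_d|.$$

For $\zeta\in\mu_{g(\delta_{d-1})}$, extend $s\mapsto\zeta s$ to an isometric automorphism of $K_{d-1}$ over $F_{d-1}$. It fixes $\gamma_1,\dots,\gamma_{d-1}$ and the $a_i$, so it preserves $Z_{d-1}$. By (E2), these automorphisms carry the first disc in \eqref{confine} to $\nu_d$ pairwise disjoint discs. This proves \eqref{lower}.

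\medskip
\noindent\emph{Step 3: the upper bound.}
Use the coordinates $y_i=x_i-a_i$, $i>e$, on $H_e$. For $0\leq j\leq c$, put $t_j=j\delta/(2c)$, and let $V_j\subseteq H_e^{\rm an}$ be the zero set of $f_N,\dots,f_{N-j+1}$. We construct affinoid domains $W_j\subseteq V_j$ with
$$V_j\cap\{\val y\geq t_j\}\subseteq W_j\subseteq\{\val y\geq0\},$$
together with $k$-linear maps $\pi_j$ in $y$ that make $W_j$ finite, of some degree $D_j$, over the $(c-j)$-dimensional polydisc of depth $t_j$ around $0$. We start with the unit polydisc $W_0$ and $D_0=1$.

Given $W_j$ with $j<c$, put $d=N-j$ and let $\Phi$ be the norm of $f_d$ under $\pi_j$. Finitely many points of $W_j$ lie over the Gauss point of depth $t_{j+1}$. Since $f_d$ is general, $\val f_d=Mu$ at each of them. By \eqref{gauss} and \eqref{large}, we have $u\leq2N\delta/B_d$ there. So the Gauss valuation of $\Phi$ at depth $t_{j+1}$ is at most $2N\delta MD_j/B_d$.

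At depth $t_j$ the Gauss valuation of $\Phi$ is nonnegative. Hence every monomial attaining the Gauss valuation at depth $t_{j+1}$ has degree at most
$$\frac{2N\delta MD_j}{B_d\,(t_{j+1}-t_j)}=\frac{4cNM}{B_d}\,D_j.$$
By Weierstrass preparation, a general $k$-linear projection makes the divisor of $\Phi$ in the polydisc of depth $t_{j+1}$ finite, of at most this degree, over a polydisc of one dimension less.

Let $W_{j+1}$ be the part of $W_j\cap V_{j+1}$ over the polydisc of depth $t_{j+1}$, and let $\pi_{j+1}$ be the composite projection. The push-forward of $W_{j+1}$ by $\pi_j$ is the divisor of $\Phi$, so $D_{j+1}\leq4cNMD_j/B_d$. Since $Z_e\subseteq W_c$, we obtain
$$|Z_e|\leq\prod_{d=e+1}^N\frac{4cNM}{B_d}.$$
Comparing with \eqref{lower} gives $\prod_d\nu_d\leq(4cN(N+3))^c\leq N^{5c}$.
\end{proof}

\section{Proof of the main theorem}

\begin{lem}\label{block}
Let $t<T$ be critical exponents with no $\delta_d$ strictly between them, and put $c=N-d(t)$. Suppose $g(t)/g(T-1)\leq c/2$. Then for every integer $\Delta\geq2$, the ring $R_T$ is reached from $R_t$ by at most
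$$2\,\frac{\log c}{\log\Delta}+8\Delta+7$$
transforms.
\end{lem}

\begin{proof}
Let $t_1<\dots<t_m$ be the characteristic exponents in $(t,T)$. Put $t_0=t$, $g_i=g(t_i)$ and $F=F_{d(t)}$. Then
\begin{equation}\label{halve}
g_i\leq g_{i-1}/2,\qquad g_i\mid t_i-t_{i-1},\qquad m\leq\log(c/2).
\end{equation}
By Lemma \ref{single} we may assume $m>5$.

\medskip
\noindent\emph{Step 1: choice of coordinates.}
Modulo $s^{T-t}$, the expansions of the $c$ variables $z_i$ of $R_t$ agree with their truncations, which lie in $F[[s^{g_m}]]$. This is a free $F[[s^{g_0}]]$-module of rank at most $c/2$. So the linear relations among the truncations form a direct summand of $F[[s^{g_0}]]^c$ of rank $q\geq c/2\geq m$. After a linear change of variables over $F[[s^{g_0}]]$, we can write
$$R_t=F[[s^{g_0},y_1,\dots,y_p,z_1,\dots,z_q]],$$
with $v(z_h)\geq T-t$ and $v(y_h-\alpha_h)\geq T-t$. Here the $\alpha_h\in F[[s^{g_m}]]$ are the corresponding combinations of the truncations. As the change of variables is invertible, for $0\leq n<T-t$ the greatest common divisor of $g_0$ and the exponents $\leq n$ in $\alpha$ is $g(t+n)$.

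A ring \emph{of stage $i$} is one of the form
$$F\Big[\Big[s^{g_i},\ \frac{y-\alpha_{\leq t_i-t}}{s^{t_i-t}},\ \frac{z_1}{s^{r_1}},\dots,\frac{z_q}{s^{r_q}}\Big]\Big],$$
where the $r_h$ are multiples of $g_i$ with $0\leq r_h<T-t$. Call $T-t-r_h$ the \emph{margin} of $z_h$. It is a lower bound for $v(z_h/s^{r_h})$. The ring $R_t$ has stage $0$.

From any ring of stage $m$ we reach $R_T$ in one transform. Take $\epsilon=s^{g(T)}$ and $U=(y-\alpha,z)/s^{T-t}$ in Lemma \ref{criterion}. The weights are $g_m$, $T-t_m$ and the margins. Up to the linear change above, these $U$ are those of Lemma \ref{single}, so one of them is a unit at the center. Its weight is congruent to $T$ modulo $g_m$, which gives (b).

\medskip
\noindent\emph{Step 2: three moves.}
We describe moves from stage $i$ to stage $j>i$. Each is available whenever it leaves all margins positive. Rename the current variables $y,z$, and put $\beta=t_j-t_i$. Write
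$$y=a+s^\beta U,$$
where $a\in F[s^{g_{j-1}}]^p$ consists of the terms of exponent $<\beta$ in the expansion of $y$. The residue of $U$ at the center is a nonzero vector in $F^p$.

(M1) \emph{If $j=i+1$, one transform suffices, and each margin drops by $g_j$.} Give $s^{g_i},y,z$ the weights $g_i,\beta,g_j$.

(M2) \emph{If $i=0$, $j=2$ and $t_1-t_0=g_1$, one transform suffices, and each margin drops by $g_2$.} We may assume that $a_1$ has order $g_1$, so that it is a uniformizer of $F[[s^{g_1}]]$. Write $s^{g_0}=\psi_0(a_1)$ and $a_h=\psi_h(a_1)$, with power series $\psi_0,\psi_h$ over $F$. Use the parameters
$$y_1,\qquad s^{g_0}-\psi_0(y_1),\qquad y_h-\psi_h(y_1)\ \ (h\geq2),\qquad z.$$
Substitute $y=a+s^\beta U$ and $z=s^{g_2}Z$. The orders of the parameters are $g_1$, $\beta+g_0-g_1$, $\beta$ and $g_2$. They add up to $g_0+p\beta+qg_2$, which gives (a). The leading coefficients of the $p$ middle parameters are independent linear forms in $U$, so one of them is nonzero at the center. Since $\gcd(g_1,\beta)=g_2$, this gives (b).

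(M3) \emph{If $j\geq i+2$ and $\nu=g_i/g_{j-1}$, two transforms suffice. One margin of our choice drops by less than $\nu\beta+3g_i$, and the others drop by $g_{j-1}+g_j$.}

Write $g,g',g''$ for $g_i,g_{j-1},g_j$, and let $z_1$ be the chosen variable. Let $\xi$ be a general linear combination of the $y_h$, and $b$ the same combination of the $a_h$. Then $b$ has $\nu$ distinct conjugates $b_\zeta=b(\zeta s)$, indexed by $\zeta\in\mu_g/\mu_{g'}$. Their differences have order $<\beta$. Put $Q(W)=\prod_\zeta(W-b_\zeta)$. Choose $\omega\equiv g'\pmod g$ with
$$\ord Q'(b)+g\leq\omega<\ord Q'(b)+2g.$$
Then $\omega<\nu\beta+2g$. The Lagrange polynomial
$$H(W)=\sum_\zeta(\zeta s)^\omega\,\frac{Q(W)}{(W-b_\zeta)\,Q'(b_\zeta)}$$
is $\mu_g$-invariant, so its coefficients lie in $s^gF[[s^g]]$. Substituting $y=a+s^\beta U$ and using $\ord(b-b_\zeta)<\beta$ for $b_\zeta\neq b$, we find
\begin{equation}\label{lagrange}
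H(\xi)\in s^\omega\big(1+s^{g''}F[U][[s^{g''}]]\big).
\end{equation}

Replace the parameter $z_1$ by $\tilde z=z_1+H(\xi)$. As $v(z_1)>\omega$, we have $v(\tilde z/s^\omega-1)>0$. Give $s^g$ the weight $g$, give $\tilde z$ the weight $\omega$, and give all other parameters the weight $g'$. Since $\gcd(g,\omega)=g'$, we get the transform
$$F\big[\big[s^{g'},\ (y-a)/s^{g'},\ \tilde z/s^\omega-1,\ z_2/s^{g'},\dots,z_q/s^{g'}\big]\big].$$

Now substitute $y=a+s^\beta U$, $z_1=s^{\omega+g''}Z_1$ and $z_h=s^{g'+g''}Z_h$ for $h\geq2$. By \eqref{lagrange},
$$\tilde z/s^\omega-1=s^{g''}(Z_1+\varphi),\qquad\varphi\in F[U][[s^{g''}]].$$
Take the weights $g'$, $\beta-g'$, $g'',\dots,g''$. The Jacobian is triangular, which gives (a), and $\gcd(g',\beta)=g''$ gives (b). The resulting transform has stage $j$, as claimed.

\medskip
\noindent\emph{Step 3: the order of the moves.}
If $t_1-t_0\geq2g_1$, begin with (M1) and put $i_0=1$. Otherwise begin with (M2) and put $i_0=2$. In both cases every margin is now at least $(T-t_{i_0})+g_{i_0}$. By \eqref{halve},
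$$\sum_{i>i_0}g_i\leq\min\{T-t_{i_0},g_{i_0}\}.$$
So a variable that is never chosen in (M3) keeps, up to stage $m$, a margin of at least
$$\kappa=\max\{T-t_{i_0},g_{i_0}\}.$$

Apply (M1) three times, after which $g_i\leq\kappa/8$. From then on, move from stage $i<m$ to the largest stage $j\leq m$ such that either $j=i+1$, or
$$g_i/g_{j-1}\leq\Delta\quad\text{and}\quad t_j-t_i\leq\kappa/(2\Delta).$$
Use (M1) if $j=i+1$. Otherwise use (M3) with a variable that has not been chosen before, which exists since $q\geq m$. The chosen variable loses an additional margin of less than $\kappa/2+3\kappa/8$. Hence all margins stay positive.

If $j<m$, maximality gives $g_i/g_j>\Delta$ or $t_{j+1}-t_i>\kappa/(2\Delta)$. The first alternative occurs at most $\log c/\log\Delta$ times. The intervals $(t_i,t_{j+1})$ cover each point at most twice and lie in an interval of length $\kappa$. So the second occurs at most $4\Delta$ times. Thus there are at most $\log c/\log\Delta+4\Delta+1$ of these moves, each using at most two transforms. Adding the four initial transforms and the final one gives the bound.
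\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
We must pass from $R_{\delta_1}$ to $R_{\delta_N}$. All implied constants below are absolute.

Suppose we have reached $R_t$ and that $c=N-d(t)>2\sqrt N$. Let $T$ be the first critical exponent after $t$ that is one of the $\delta_d$ or satisfies $g(t)/g(T)>c/2$. Apply Lemma \ref{block} with $\Delta=\lceil\sqrt{\log N}\,\rceil$. It takes us to $R_T$ in $O(\log N/\log\log N)$ transforms. Repeat as long as $c>2\sqrt N$.

We count these repetitions using Proposition \ref{count} with $e=1$. At most $N$ of them end at some $\delta_d$. At most $N+\log N+5$ end at a discarded exponent. For each of the others, the characteristic exponents in $(t,T]$ are not discarded, and their indices have product greater than $\sqrt N$. So there are at most $10N$ of those. In total there are $O(N)$ repetitions.

Once $c\leq2\sqrt N$, either $t=\delta_N$ or Proposition \ref{count} applies with $e=d(t)$. Since every index is at least $2$, only $O(\sqrt N\log N)$ critical exponents remain. We pass them one at a time by Lemma \ref{single}. Altogether we have used $O(N\log N/\log\log N)$ transforms.
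\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\mathfrak m$ be the ideal of $0$. For $l\gg0$, the $\mathbb R$-ideal $\fa'=\prod_j(\fa_j+\mathfrak m^l)^{e_j}$ is not log canonical, so its log canonical threshold $\rho$ is less than $1$. A divisor $E$ computing $\rho$ has center $0$ and computes $\mld(0;X,\fa'^\rho)=0$. By (1) it is obtained by at most $b(N)$ weighted blow-ups. Finally, $a(E;X,\fa)\leq a(E;X,\fa')<0$.
\end{proof}

\section{Proof of the example}

\begin{lem}\label{forced}
Let $w$ be a valuation centered at the closed point of $R$ that takes the same value on all regular parameters. If its center on a weighted blow-up of $R$ is a regular point, then all the weights equal $1$.
\end{lem}

\begin{proof}
Let $e$ be the largest weight. The homogeneous coordinates that do not vanish at the center are exactly those of weight $e$. So the center lies in a chart that is a quotient by $\mu_e$, and it is the image of a point fixed by $\mu_e$. Each $\zeta\neq1$ in $\mu_e$ acts nontrivially on the exceptional coordinate. It also acts nontrivially on another coordinate, because the weights have greatest common divisor $1$. Hence $\mu_e$ contains no reflections, and the center is singular unless $e=1$.
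\end{proof}

\begin{proof}[Proof of Example \ref{example}]
Let $\Sigma$ be the symmetric matrix of coordinates, and let $w=\ord_G$ have center $0$. The $\mathrm{GL}_n(k)$-translates of the $j$-th leading principal minor span the space of $j\times j$ minors. So after a general congruence we may assume that, for every $j$, this minor has value $w(I_j)$.

Write $\Sigma=L\operatorname{diag}(d_1,\dots,d_n)L^{\mathsf T}$ with $L$ lower unitriangular. The entries of the $j$-th column of $L$ are quotients of $j\times j$ minors by the leading one, so they have nonnegative value. Moreover $0<w(d_1)\leq\dots\leq w(d_n)$ and $w(I_j)=w(d_1\cdots d_j)$.

The birational map $(L,d,y)\mapsto(\Sigma,y)$ has Jacobian $\prod_jd_j^{n-j}$. Since $\prod d_j\prod y_i$ defines a simple normal crossing divisor on the source,
$$A(w)\geq\sum_j(n-j+1)w(d_j)+\sum_iw(y_i)=\sum_jw(I_j)+\sum_iw(y_i)\geq w(\fa).$$
Equality holds throughout exactly when $w$ is the monomial valuation at the generic point of $\{d=y=0\}$ with $w(d_j)=j$ and $w(y_i)=1$. Hence $\mld(0;\bA^N,\fa)=0$, and every divisor computing it has this form. Fix such a $w$.

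For $1\leq j\leq n$, let $\Sigma_j$ be $d_1^{-j}$ times the Schur complement of the leading $j\times j$ block of $\Sigma$. Let $\Omega_j$ be the algebraic closure of the field generated over $k$ by the $y_i/d_1$, the $d_i/d_1^i$ for $i\leq j$, and the first $j$ columns of $L$. We claim that in any chain of transforms leading to $G$, the $j$-th ring is
$$\Omega_j[[d_1,\ \text{entries of }\Sigma_j]].$$

Let $\ell_j$ be the part of the $j$-th column of $L$ on and below the diagonal. The residue of $\Sigma/d_1$ is $\ell_1\ell_1^{\mathsf T}$. Its distinct entries and the residues of the $y_i/d_1$ are linearly independent over $k$. So every regular parameter at the origin has value $1$. By Lemma \ref{forced} the first blow-up is the ordinary one, which gives the claim for $j=1$.

For $1\leq j<n$, the residue of $\Sigma_j/d_1$ is $(d_{j+1}/d_1^{j+1})\,\ell_{j+1}\ell_{j+1}^{\mathsf T}$. Its distinct entries and $1$ are distinct monomials in elements algebraically independent over $\Omega_j$. Again every regular parameter has value $1$, and the next blow-up is the ordinary one. Its center is the generic point of the rank one locus of $\Sigma_j/d_1$ in the exceptional divisor. This point is cut out by $d_1$ and the entries of $\Sigma_{j+1}$, which proves the claim for $j+1$.

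The $j$-th ring has dimension $1+(n-j)(n-j+1)/2$, which equals $1$ only for $j=n$. So exactly $n$ weighted blow-ups are needed.
\end{proof}

\end{document}
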